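\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{theorem}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\fm}{\mathfrak{m}}

\title[The Denis-Mordell-Lang conjecture for cyclic modules]{An algebraic proof of the Denis-Mordell-Lang conjecture for cyclic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Ghioca and Tucker on the intersection of an affine variety with a cyclic submodule of a product of Drinfeld modules. One recursion and the factor theorem for polynomials replace all of the nonarchimedean analysis.
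\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The problem treated here is modeled on the Mordell-Lang conjecture, which is now a theorem of Faltings \cite{Faltings}.

\begin{theorem}[Faltings]
\label{T:F}
In a complex abelian variety, a closed subvariety meets a finitely generated subgroup $\Gamma$ in a union of finitely many cosets of subgroups of $\Gamma$.
\end{theorem}

Denis \cite{Denis} proposed an analog in characteristic $p$. The ambient group is $\bG_a^g$, on which $A=\Fq[t]$ acts through Drinfeld modules, and submodules take the place of subgroups. Scanlon \cite{Scanlon} settled the case of torsion points, and Ghioca \cite{IMRN,full} obtained several cases in which the Drinfeld module cannot be defined over $\overline{\Fq(t)}$. Over finite extensions of $\Fq(t)$, Ghioca and Tucker \cite{GT} proved the conjecture for cyclic submodules (Theorem~\ref{main} below). For the place of this problem in arithmetic dynamics, see \cite[Chapter 12]{BGT}.

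The proof in \cite{GT}, which is the only earlier one we know, is analytic. It needs the convergence of the $v$-adic exponentials and logarithms of the Drinfeld modules, and the fact that they are isometries near $0$. Compactness supplies an accumulation point of the intersection, the principle of isolated zeros puts an analytic curve inside the variety, and the Zariski closure of that curve gives the required coset. We give a proof which uses none of these steps. It takes place in the ground field, and it involves no limit and no infinite series.

Here is the argument in outline. Write $\phi_a$ for the action of $a\in A$. Passing to a submodule of finite index, we may assume that the generator $y$ is divisible by a suitable prime $\pi$ of $A$. We show that on any \emph{finite} subset of $A$, the map $a\mapsto\phi_a(y)$ is given exactly by polynomials in $a$ with integral coefficients. Now let $w$ be a point of the module and let $f$ be an integral equation of the variety with $f(w)\ne0$. If $a_1,\dots,a_n$ are distinct solutions of $f(w+\phi_a(y))=0$, then they are roots of an integral polynomial with constant term $f(w)$. Hence
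$$a_1\cdots a_n\ \text{ divides }\ f(w),$$
and so only finitely many solutions are multiples of $\pi$.

Several of the ideas involved are old. The plan of splitting into residue classes and interpolating on each class is Skolem's \cite{Skolem}, and it was brought to this problem in \cite{GT}. The recursion we use for the coefficients of $\phi_a$ is classical (see \cite[Section 3.3]{Goss} for the Carlitz module), and our induction on it resembles that of Lubin and Tate \cite[Lemma 1]{LT}. The divisibility above plays the role of Strassman's theorem \cite{Strassman} on zeros of power series. In characteristic $0$, Hansel \cite{Hansel} gave an elementary form of Skolem's method for linear recurrences, and Poonen \cite{Poonen} gave a short proof of analytic interpolation for iterates. Our observation is that for Drinfeld modules one needs neither convergence nor approximation. Each $\phi_a$ has only finitely many terms, so integrality of the coefficients is enough.

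Section~\ref{notation} contains the notation and the statement of the theorem, and Section~\ref{proofs} contains the whole proof. In Section~\ref{further} we show that the same argument applies over every field containing $\Fq(t)$.

\section{Notation and statement of the main result}
\label{notation}

\subsection{Drinfeld modules}
Throughout, $A=\Fq[t]$ and $K$ is a finite extension of $\Fq(t)$. We identify $K\{\tau\}$ with the ring of polynomials $\sum_n c_nX^{q^n}\in K[X]$ under addition and composition. A \emph{Drinfeld module} (of generic characteristic) is an $\Fq$-algebra homomorphism $\theta:A\to K\{\tau\}$, $a\mapsto\theta_a$, such that $\theta_a$ has linear term $aX$ for all $a$, and $\theta_t\neq tX$.

Given Drinfeld modules $\phi_1,\dots,\phi_g$, we make $\bG_a^g$ an $A$-module by
$$\phi_a(z_1,\dots,z_g):=\bigl((\phi_1)_a(z_1),\dots,(\phi_g)_a(z_g)\bigr).$$
Submodules for this action are called \emph{$\phi$-submodules}. The \emph{rank} of such a submodule $\Gamma$ is the dimension of $\Gamma\otimes_A\Fq(t)$ over $\Fq(t)$.

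\subsection{Valuations}
\label{valuations}
A \emph{finite place} of $K$ is a discrete valuation $v:K^*\to\mathbb{Z}$ whose valuation ring $R\subsetneq K$ contains $A$. There are infinitely many such places, and a given element of $K$ is integral at all but finitely many of them. Each one lies over an irreducible polynomial $\pi\in A$. Then $v(\pi)\ge1$, the ring $R$ contains the localization $A_{(\pi)}$ of $A$ at the prime ideal $\pi A$, and $R/\pi R$ is finite.

\subsection{The Denis-Mordell-Lang conjecture}
By a subvariety we mean a Zariski closed subset. An \emph{algebraic $\phi$-submodule} is an irreducible algebraic subgroup of $\bG_a^g$ which every $\phi_a$ maps into itself.

\begin{conjecture}[Denis]
\label{conj}
If $\Gamma\subset\bG_a^g(\Kbar)$ is a $\phi$-submodule of finite rank and $V\subset\bG_a^g$ is a subvariety, then $V(\Kbar)\cap\Gamma$ is a finite union of sets $(\gamma+B(\Kbar))\cap\Gamma$, where $\gamma\in\Gamma$ and $B$ is an algebraic $\phi$-submodule.
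\end{conjecture}

The result we reprove is \cite[Theorem 2.5]{GT}.

\begin{theorem}[Ghioca-Tucker]
\label{main}
Suppose that $\phi_1,\dots,\phi_g$ are Drinfeld modules over $K$, that $x\in\bG_a^g(K)$, and that $\Gamma=\{\phi_a(x):a\in A\}$. For every subvariety $V\subset\bG_a^g$ defined over $K$, the set $V(K)\cap\Gamma$ is a finite union of cosets of $\phi$-submodules of $\Gamma$.
\end{theorem}

\section{Proof of the main result}
\label{proofs}

We need one lemma. Any function on a finite subset of $A$ with values in $K$ is given by a polynomial over $K$. The content of the lemma is that, for the function at hand, no denominators are needed.

\begin{lemma}
\label{interpolation}
Let $\pi\in A$ be irreducible, let $R$ be a subring of $K$ containing $A_{(\pi)}$, and let $\theta$ be a Drinfeld module with $\theta_t\in R[X]$. For every $y\in\pi R$ and every finite set $S\subset A$, there is a polynomial $P\in R[T]$ such that $P(a)=\theta_a(y)$ for all $a\in S$.
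\end{lemma}

\begin{proof}
For $a\in A$, consider the polynomial
$$\psi_a(X):=\pi^{-1}\theta_a(\pi X)=\sum_{n\ge0}c_n(a)X^{q^n},$$
and put $b_j:=c_j(t)$. We have $c_0(a)=a$, and $b_j\in\pi^{q^j-1}R\subset\pi R$ for $j\ge1$. Comparing the coefficients of $X^{q^n}$ in $\psi_a\circ\psi_t=\psi_t\circ\psi_a$ gives, for $n\ge1$,
\begin{equation}
\label{recursion}
c_n(a)=\sum_{j=1}^{n}\left(\frac{b_j}{t^{q^n}-t}\,c_{n-j}(a)^{q^j}-\frac{b_j^{q^{n-j}}}{t^{q^n}-t}\,c_{n-j}(a)\right).
\end{equation}
The polynomial $t^{q^n}-t$ has derivative $-1$, so it is squarefree and $\pi/(t^{q^n}-t)\in A_{(\pi)}$. Thus the fractions in \eqref{recursion} lie in $R$, and they do not depend on $a$. By induction on $n$, starting from $C_0=T$, there are $C_n\in R[T]$ such that $c_n(a)=C_n(a)$ for all $a\in A$.

Write $y=\pi z$ with $z\in R$, and choose $N$ so that $\deg\theta_a\le q^N$ for all $a\in S$. Then $P:=\pi\sum_{n=0}^N z^{q^n}C_n$ satisfies $P(a)=\pi\psi_a(z)=\theta_a(y)$ for $a\in S$.
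\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a finite place $v$ at which the coordinates of $x$ and the coefficients of each $(\phi_i)_t$ are integral, and let $R$ and $\pi$ be as in Section~\ref{valuations}. Then $\Gamma\subset R^g$. Since $R/\pi R$ is finite, the additive map $A\to(R/\pi R)^g$ sending $a$ to the class of $\phi_a(x)$ has a nonzero element $m$ in its kernel. Put
$$y=(y_1,\dots,y_g):=\phi_m(x)\in(\pi R)^g,\qquad \Gamma_0:=\{\phi_a(y):a\in\pi A\}.$$
The $\phi$-submodule $\Gamma_0$ has finite index in $\Gamma$, because $\Gamma/\Gamma_0$ is a quotient of $A/m\pi A$. A single point is a coset of the zero submodule. So it suffices to show that a coset of $\Gamma_0$ in $\Gamma$ which is not contained in $V$ meets $V$ in a finite set.

Write such a coset as $w+\Gamma_0$ with $w=(w_1,\dots,w_g)\notin V$. Choose $f\in R[X_1,\dots,X_g]$ vanishing on $V$ with $f(w)\ne0$. Suppose that $a_1,\dots,a_n\in\pi A$ are distinct and that $w+\phi_{a_k}(y)\in V$ for each $k$. For $1\le i\le g$, let $P_i\in R[T]$ be given by Lemma~\ref{interpolation} for $\phi_i$, $y_i$ and $S=\{0,a_1,\dots,a_n\}$. The polynomial
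$$F:=f(w_1+P_1,\dots,w_g+P_g)\in R[T]$$
satisfies $F(a)=f(w+\phi_a(y))$ for $a\in S$. Hence $F(0)=f(w)$, and $F$ vanishes at $a_1,\dots,a_n$. By the factor theorem over the domain $R$, the product $(T-a_1)\cdots(T-a_n)$ divides $F$ in $R[T]$. Setting $T=0$, we get
$$f(w)\in a_1\cdots a_nR\subset\pi^nR.$$
Therefore $w+\Gamma_0$ contains at most $v(f(w))$ points of $V$.
\end{proof}

The submodule $\Gamma_0$ was chosen without reference to $V$, as in \cite[Theorem 3.5]{GT}. The proof also gives an explicit bound for the number of points of $V$ in each coset of $\Gamma_0$ not contained in $V$.

\section{Further extensions}
\label{further}

Nothing in this section is needed for Theorem~\ref{main}. Ghioca and Tucker remark that their theorem can be carried over to fields of higher transcendence degree by specialization. Since the proof above uses no compactness, it applies to such fields directly. To choose the valuation we use the following standard result \cite[Proposition 7.1.7]{EGA}.

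\begin{fact}
\label{dvr}
Let $D$ be a noetherian domain and let $\fm$ be a nonzero prime ideal of $D$. Then the fraction field of $D$ has a $\mathbb{Z}$-valued valuation which is nonnegative on $D_{\fm}$ and positive on $\fm$.
\end{fact}

The definitions of Section~\ref{notation} concerning Drinfeld modules make sense over any field containing $\Fq(t)$.

\begin{theorem}
\label{any field}
Let $L$ be any field containing $\Fq(t)$, let $\phi_1,\dots,\phi_g$ be Drinfeld modules over $L$, and let $\Gamma\subset\bG_a^g(L)$ be a finitely generated $\phi$-submodule of rank at most $1$. For every subvariety $V\subset\bG_a^g$ defined over $L$, the set $V(L)\cap\Gamma$ is a finite union of cosets of $\phi$-submodules of $\Gamma$.
\end{theorem}

\begin{proof}
The module $\Gamma$ has a cyclic submodule of finite index. Treating its cosets separately and translating $V$, as in \cite[Theorem 4.1]{GT}, we may assume that $\Gamma$ is generated by one point $x$.

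Let $D\subset L$ be the $A$-algebra generated by the coordinates of $x$, the coefficients of the $(\phi_i)_t$, and the coefficients of finitely many equations defining $V$. Then $\Gamma\subset D^g$, and we may replace $L$ by the fraction field of $D$. Let $\fm$ be a maximal ideal of $D$. As $D$ is a finitely generated $\Fq$-algebra, $D/\fm$ is finite by the Nullstellensatz. Hence $\fm\cap A=\pi A$ for some irreducible $\pi$. Let $v$ be given by Fact~\ref{dvr}. Its valuation ring $R$ contains $D$ and $A_{(\pi)}$, and $e:=v(\pi)\ge1$. We have $\fm^e\subset\pi R$, and $D/\fm^e$ is finite because $D$ is noetherian and $D/\fm$ is finite. So there is a nonzero $m\in A$ with $\phi_m(x)\in(\pi R)^g$.

In Section~\ref{proofs}, the hypothesis $[K:\Fq(t)]<\infty$ served only to produce $v$, $\pi$ and $m$. Lemma~\ref{interpolation} and the rest of the proof of Theorem~\ref{main} now apply word for word with $L$ in place of $K$.
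\end{proof}

A standard argument puts the conclusion in the form of Conjecture~\ref{conj}.

\begin{cor}
In Theorem~\ref{any field}, $V(L)\cap\Gamma$ is a finite union of sets $(\gamma+B(\Lbar))\cap\Gamma$, where $\gamma\in\Gamma$ and $B$ is an algebraic $\phi$-submodule.
\end{cor}

\begin{proof}
Let $w+\Gamma'$ be one of the cosets given by Theorem~\ref{any field}. The Zariski closure $H$ of $\Gamma'$ over $\Lbar$ is an algebraic subgroup stable under every $\phi_a$, and $w+H\subset V$. Its identity component $B$ is an algebraic $\phi$-submodule of finite index in $H$. Thus $w+\Gamma'$ is covered by finitely many translates $\gamma+B$ with $\gamma\in w+\Gamma'$, and each of them lies in $V$.
\end{proof}

\end{document}
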